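\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Nonpathological $F_\sigma$ ideals]{A short proof of the characterization of nonpathological $F_\sigma$ ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Leonetti recently proved that three classes of $F_\sigma$ ideals on $\omega$ coincide: the nonpathological ones, the intersections of summable ideals, and the intersections of matrix summability ideals. We give a short, self-contained proof. It uses no functional analysis and no integration, only an explicit recursion and the compactness of the Cantor space. We also give brief proofs of the three other theorems of his paper.
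\end{abstract}

\maketitle

\section{Introduction and Main results}

By a \emph{submeasure} we mean a monotone subadditive function $\varphi:\mathcal P(\omega)\to[0,\infty]$ which vanishes at $\emptyset$. It is \emph{lower semicontinuous} (a \emph{lscsm}) if $\varphi(Y)=\sup_n\varphi(Y\cap\{0,\ldots,n\})$ for every $Y\subseteq\omega$. We write $\widehat\varphi$ for the pointwise supremum of the finitely additive measures $\mu\le\varphi$, and call $\varphi$ \emph{nonpathological} when $\widehat\varphi=\varphi$.

All ideals on $\omega$ are assumed to be proper and to contain the finite sets, and $\mathcal P(\omega)$ carries the compact topology of $\{0,1\}^\omega$. K.~Mazur \cite{Mazur} showed that the $F_\sigma$ ideals are exactly the ideals of the form
$$
\mathrm{Fin}(\varphi):=\{Y\subseteq\omega:\varphi(Y)<\infty\}
$$
with $\varphi$ a lscsm. Such an ideal is \emph{nonpathological} if $\varphi$ can be chosen nonpathological, see \cite{Farah,MMU}. The \emph{summable ideals} and the \emph{matrix summability ideals} are, respectively,
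$$
\mathcal I_h:=\Big\{Y\subseteq\omega:\sum_{k\in Y}h(k)<\infty\Big\}
\quad\text{and}\quad
\mathcal I_A:=\Big\{Y\subseteq\omega:\lim_{n\to\infty}\sum_{k\in Y}a_{n,k}=0\Big\}.
$$
Here $h:\omega\to(0,\infty)$ has infinite sum, and $A=(a_{n,k})$ is a nonnegative \emph{regular} matrix: its row sums are finite and tend to $1$, and each column tends to $0$.

Tryba \cite{Tryba} characterized the nonpathological analytic $P$-ideals through intersections of matrix summability ideals. Filip\'ow and Tryba studied the $F_\sigma$ case in \cite[Section 11]{FT}, and the implications \ref{i1}$\implies$\ref{i2}$\implies$\ref{i3} below can be found in their paper. Leonetti \cite[Theorem 1.2]{Leonetti} answered a question of theirs by proving \ref{i3}$\implies$\ref{i1}. Our purpose is to give a simpler proof of the resulting theorem.

\begin{thm}[Leonetti]\label{thm:main}
For every $F_\sigma$ ideal $\mathcal I$ on $\omega$, these conditions are equivalent\textup{:}
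\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i1} $\mathcal I=\mathrm{Fin}(\varphi)$ for some nonpathological lscsm $\varphi$\textup{;}
\item\label{i2} $\mathcal I$ is the intersection of a family of summable ideals\textup{;}
\item\label{i3} $\mathcal I$ is the intersection of a family of matrix summability ideals.
\end{enumerate}
\end{thm}

The proof of \ref{i3}$\implies$\ref{i1} in \cite{Leonetti}, the only earlier one we know, has two stages. The first finds convex combinations of rows of a matrix which are uniformly small on a given compact part of $\mathcal I$. It uses the Riesz representation theorem, dominated convergence, and S.~Mazur's lemma on weakly null sequences. The second stage sums these combinations over the compact parts, truncates the sums, and takes the supremum of the truncations, which in turn must be shown to be nonpathological.

We keep Leonetti's idea of averaging rows, and replace both stages by the recursion \eqref{eq:recursion}, which gives the weights by a formula. It handles all of $\mathcal I$ at once, so the required submeasure is simply the supremum of the measures below one fixed function. We prove the two easy implications as well, so that no result about ideals or submeasures is quoted.

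The first stage above is an instance of a classical fact: a uniformly bounded, pointwise null sequence of continuous functions on a compact space has uniformly small convex combinations. Our Lemma~\ref{lem:key} is a weighted variant of it. Approaches to this fact without measure theory are due to Pt\'ak \cite{Ptak} and Simons \cite{Simons}; see also \cite{DF,Kannai}. From the proof of Simons' inequality we borrow the idea of building a series recursively and then examining a point where it is extremal. That proof selects a nearly optimal convex combination at each step and compares consecutive selections. No such selection is needed in \eqref{eq:recursion}, which we have not seen elsewhere.

The other three theorems of \cite{Leonetti} concern examples, and they too have short proofs. To state them, let $\mathcal R$ be the $F_\sigma$ ideal generated by the cliques and anticliques of the random graph. Following Tops\o e \cite{Topsoe}, for $n\ge1$ let $X_n$ consist of the $2^{n-1}$-element subsets of $\Delta_n:=\{1,\ldots,2^n\}$. For $B\subseteq X:=\bigcup_{n\ge1}X_n$, put
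$$
\chi(B):=\limsup_{n\to\infty}\,2^{1-n}\min\{|I|: I\subseteq\Delta_n\text{ meets every member of }B\cap X_n\}.
$$
Let $\delta$ be the submeasure on $X$ equal to $1$ on every nonempty set. The \emph{degree of pathology} $P(\chi+\delta)$ is the supremum of the ratio $(\chi+\delta)/\widehat{\chi+\delta}$ over the nonempty subsets of $X$.

\begin{thm}[{\cite[Theorems 1.1, 1.4 and 1.5]{Leonetti}}]\label{thm:examples}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{e1} Some intersection of matrix summability ideals is not analytic.
\item\label{e2} The ideal $\mathcal R$ is pathological.
\item\label{e3} The submeasure $\chi+\delta$ has degree of pathology $2$.
\end{enumerate}
\end{thm}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} is a supplement which proves Theorem~\ref{thm:examples}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

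A function $\rho$ on $\mathcal P(\omega)$ is lower semicontinuous, in the topological sense, if $\{Y:\rho(Y)\le t\}$ is closed for every real $t$. This property is preserved by adding a continuous real function. Every finite $\sigma$-additive measure $\mu$ is continuous on $\mathcal P(\omega)$, being the uniform limit of the maps $Y\mapsto\mu(Y\cap\{0,\ldots,n\})$.

\begin{lem}\label{lem:key}
Let $\rho:\mathcal P(\omega)\to[1,\infty]$ be lower semicontinuous and not identically $\infty$. Let $(\mu_n:n\in\omega)$ be $\sigma$-additive probability measures on $\omega$ such that $\mu_n(Y)\to0$ whenever $\rho(Y)<\infty$. Then, for each $\varepsilon>0$, some finite convex combination $\nu$ of the $\mu_n$ satisfies $\nu\le2\varepsilon\rho$.
\end{lem}

\begin{proof}
Starting from $g_0:=\rho$, define numbers $w_n$ and functions $g_n$ on $\mathcal P(\omega)$ by
\begin{equation}\label{eq:recursion}
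w_n:=\inf g_n,\qquad g_{n+1}:=g_n+w_n(\varepsilon-\mu_n).
\end{equation}
By induction, $g_n-\rho$ is a continuous real function and $0<w_n<\infty$. Indeed, if this holds for $n$, then $\mu_n\le1$ gives
\begin{equation}\label{eq:step}
g_{n+1}\ge g_n-w_n+\varepsilon w_n\ge\varepsilon w_n>0.
\end{equation}

We claim that $\sum_nw_n=\infty$. Suppose not, and set
$$
t_n:=\sum_{j\ge n}w_j,\qquad \mathcal C_n:=\{Y\subseteq\omega:g_n(Y)\le t_n\}.
$$
Each $\mathcal C_n$ is closed, and it is nonempty because $t_n>w_n=\inf g_n$. Moreover $\mathcal C_{n+1}\subseteq\mathcal C_n$, because $g_n\le g_{n+1}+w_n$ by \eqref{eq:step}. By compactness, some $Y$ belongs to every $\mathcal C_n$. Then $\rho(Y)\le t_0<\infty$, so $\mu_n(Y)<\varepsilon$ for all large $n$. Hence the positive sequence $(g_n(Y))$ is eventually increasing by \eqref{eq:recursion}. This contradicts $g_n(Y)\le t_n\to0$.

Thus we can choose $n$ with $W:=\sum_{j<n}w_j\ge1/\varepsilon$. Put $\nu:=W^{-1}\sum_{j<n}w_j\mu_j$. Then $0\le g_n=\rho+W(\varepsilon-\nu)$, and therefore $\nu\le\rho/W+\varepsilon\le2\varepsilon\rho$.
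\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{i1}$\implies$\ref{i2}. Given $S\notin\mathcal I=\mathrm{Fin}(\varphi)$, we need a summable ideal which includes $\mathcal I$ and omits $S$. As $\varphi$ is a nonpathological lscsm, for each $n\in\omega$ there are a finite set $F_n\subseteq S$ and a finitely additive measure $\mu_n\le\varphi$ with $\mu_n(F_n)>2^n$. Put $h(k):=2^{-k}+\sum_n2^{-n}\mu_n(\{k\})$. Then, for all $Y\subseteq\omega$,
$$
\sum_{k\in Y}h(k)\le2+2\varphi(Y),
\qquad\text{while}\qquad
\sum_{k\in S}h(k)\ge\sum_n2^{-n}\mu_n(F_n)=\infty.
$$
So $h$ takes values in $(0,\infty)$, $\mathcal I\subseteq\mathcal I_h$, and $S\notin\mathcal I_h$.

\medskip

\ref{i2}$\implies$\ref{i3}. Given $S\notin\mathcal I$, choose $h$ with $\mathcal I\subseteq\mathcal I_h$ and $S\notin\mathcal I_h$. Let $S_n$ be the set of the first $n+1$ elements of $S$, so that $H_n:=\sum_{k\in S_n}h(k)\to\infty$. Put $a_{n,k}:=h(k)/H_n$ for $k\in S_n$, and $a_{n,k}:=0$ otherwise. This matrix $A$ is regular and, for all $Y\subseteq\omega$,
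$$
\sum_{k\in Y}a_{n,k}\le\frac1{H_n}\sum_{k\in Y}h(k),
\qquad\text{while}\qquad
\sum_{k\in S}a_{n,k}=1.
$$
So $\mathcal I\subseteq\mathcal I_h\subseteq\mathcal I_A$ and $S\notin\mathcal I_A$.

\medskip

\ref{i3}$\implies$\ref{i1}. Write $\mathcal I=\bigcup_{m\ge1}\mathcal K_m$ with each $\mathcal K_m$ closed. As in \cite{Mazur}, let $\rho(Y)$ be the least $m$ with $Y\in\mathcal K_m$, and let $\rho(Y):=\infty$ if $Y\notin\mathcal I$. The sublevel sets of $\rho$ are finite unions of closed sets, so $\rho$ is lower semicontinuous. Define
$$
\varphi:=\sup\{\mu:\mu\text{ is a $\sigma$-additive measure on $\omega$ and }\mu\le\rho\}.
$$
As a supremum of $\sigma$-additive measures, $\varphi$ is a lscsm. It is nonpathological because each of these measures is below $\varphi$. Since $\varphi\le\rho$, we have $\mathcal I\subseteq\mathrm{Fin}(\varphi)$.

Now let $S\notin\mathcal I$, and choose $A$ with $\mathcal I\subseteq\mathcal I_A$ and $S\notin\mathcal I_A$. Passing to a subsequence of the rows, we may assume that $\inf_n\sum_{k\in S}a_{n,k}>0$. The probability measures
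$$
\mu_n(Y):=\frac{\sum_{k\in Y\cap S}a_{n,k}}{\sum_{k\in S}a_{n,k}}
$$
then satisfy $\mu_n(S)=1$, and $\mu_n(Y)\to0$ for all $Y\in\mathcal I$. For each $\varepsilon>0$, Lemma~\ref{lem:key} gives a $\sigma$-additive measure $\nu$ with $\nu(S)=1$ and $\nu/(2\varepsilon)\le\rho$. Hence $\varphi(S)\ge1/(2\varepsilon)$. It follows that $\varphi(S)=\infty$, and so $\mathcal I=\mathrm{Fin}(\varphi)$.
\end{proof}

\begin{rmk}
The last argument works for any lower semicontinuous $\rho\ge1$ which is finite exactly on $\mathcal I$. For instance, if $\mathcal I=\mathrm{Fin}(\psi)$ for a lscsm $\psi$ with $\psi(\{k\})\ge1$ for all $k$, we may take $\rho=\max\{\psi,1\}$. Then $\varphi$ is the supremum $\widehat\psi_\sigma$ of the $\sigma$-additive measures below $\psi$, which is studied in \cite{FT,MMU}. Thus $\mathrm{Fin}(\psi)$ is nonpathological if and only if it equals $\mathrm{Fin}(\widehat\psi_\sigma)$.
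\end{rmk}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

For \ref{e1}, Leonetti gives an explicit ideal and appeals to the complexity of well-founded trees. We use the same kind of matrices, and then count. Almost disjoint families also underlie the earlier consistent example in \cite[Section 14]{FT}.

\begin{proof}[Proof of \ref{e1}]
For an infinite set $D=\{d_0<d_1<\cdots\}$, the ideal $\mathcal J_D$ of sets having finite intersection with $D$ equals $\mathcal I_A$, where $a_{n,k}=1$ if $k=d_n$ and $a_{n,k}=0$ otherwise. Fix an almost disjoint family $\mathcal D$ of $\mathfrak c$ infinite subsets of $\omega$. If $\emptyset\ne\mathcal E\subseteq\mathcal D$, then $\mathcal D\cap\bigcap_{D\in\mathcal E}\mathcal J_D=\mathcal D\setminus\mathcal E$. So there are $2^{\mathfrak c}$ distinct ideals $\bigcap_{D\in\mathcal E}\mathcal J_D$, but only $\mathfrak c$ analytic sets.
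\end{proof}

For \ref{e2}, we follow Leonetti's plan of embedding a graph with infinite chromatic number and heavy anticliques. Using the shift graph of Erd\H os and Hajnal \cite{EH} and condition \ref{i2}, we avoid the Kneser--Lov\'asz and Baire category theorems.

\begin{proof}[Proof of \ref{e2}]
The shift graph has vertex set $T:=\{(i,j)\in\omega^2:i<j\}$, and its edges join $(i,j)$ to $(j,k)$ for $i<j<k$. Every countable graph is an induced subgraph of the random graph \cite{Rado}, so we regard $T$ as one. If $T$ is covered by finitely many subsets, then by Ramsey's theorem one of them contains $(i,j)$, $(j,k)$ and $(i,k)$ for some $i<j<k$. That subset is neither a clique nor an anticlique. Hence $T\notin\mathcal R$.

Suppose that $\mathcal R\subseteq\mathcal I_h$. As in the usual greedy construction of a large cut, choose $c(0),c(1),\ldots\in\{0,1\}$ in turn so that, for each $j$, the pairs $(i,j)$ with $c(i)\ne c(j)$ carry at least half of $\sum_{i<j}h(i,j)$. For $e\in\{0,1\}$, the set $J_e:=\{(i,j)\in T:c(i)=e\ne c(j)\}$ is an anticlique. Therefore $\sum_Th\le2\sum_{J_0\cup J_1}h<\infty$. So $T$ belongs to every summable ideal which includes $\mathcal R$, and $\mathcal R$ is pathological by Theorem~\ref{thm:main}.
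\end{proof}

For \ref{e3}, we average over a cover as in \cite{Leonetti}. An explicit cover takes the place of the random one used there.

\begin{proof}[Proof of \ref{e3}]
Fix $r\ge1$. For each $n\ge r$, split $\Delta_n$ into $2^r$ numbered blocks of equal size. For $t\in\{1,\ldots,2^r\}^r$, let $B_t$ consist of the points of $\bigcup_{n<r}X_n$ and of all $x\in X_n$, $n\ge r$, which meet one of the blocks of $\Delta_n$ numbered $t_1,\ldots,t_r$. Then $\chi(B_t)\le r2^{1-r}$. Each $x\in X_n$ with $n\ge r$ meets at least half of the blocks. So every point of $X$ lies in $B_t$ for a proportion at least $1-2^{-r}$ of the tuples $t$.

If $\mu\le\chi+\delta$ is a finitely additive measure, averaging $\mu(B_t)$ over $t$ now gives
$$
(1-2^{-r})\,\mu(X)\le1+r2^{1-r}.
$$
Letting $r\to\infty$, we get $\mu(X)\le1$. Since all unit point masses are below $\delta$, it follows that $\widehat{\chi+\delta}=\delta$. Finally, a set $I\subseteq\Delta_n$ meets every member of $X_n$ exactly when $|I|>2^{n-1}$, so $\chi(X)=1$. Hence $P(\chi+\delta)=1+\chi(X)=2$.
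\end{proof}

\end{document}
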